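# Bernstein theorems for minimal graphs with bounded 2-dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** M.-T. Wang proved that an entire minimal graph of any codimension is affine if its 2-dilation is at most $1-\delta$ and its slope is bounded. We raise the admissible 2-dilation to $\sqrt3$; the best previous constant was $\sqrt2$. We also show that, for *every* bound on the 2-dilation, bounded slope is automatic in dimensions $n\le7$, and follows from a polynomial growth condition with the codimension-one exponent when $n\ge8$. Finally, we prove the interior gradient estimate for every bound on the 2-dilation.

## 1. Introduction

Let $n\ge2$ and let $f:\mathbb R^n\to\mathbb R^m$ be a smooth map whose graph $M$ is minimal. We call $f$ an *entire solution*. Let $|df|=\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $df$, with $\lambda_i=0$ for $i>\min(n,m)$. The *2-dilation* is $\lambda_1\lambda_2$, and the *slope* is $v=\prod_i(1+\lambda_i^2)^{1/2}$.

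### Known results

Wang [W1, Theorem A] proved that $f$ is affine if $\lambda_1\lambda_2\le1-\delta$ and $v$ is bounded. The strongest related results I know are the following.

* Ding, Jost and Xin [DJX] proved that $f$ is affine if $\sup\lambda_1\lambda_2<\sqrt2$ and either $n\le7$ or $v$ is bounded. For bounded $v$ they allow a slightly weaker condition, also based on the subharmonicity of $\log v$. They leave open whether $\sqrt2$ is sharp. For $n=2$ they show that any bound on the 2-dilation suffices.
* Jost, Xin and Yang [JXY] proved that $v\le3$ suffices.
* Bounded slope alone suffices for $n\le3$ [CO, Ba, FC]; see [AJ] for $m=2$. It does not suffice for $n\ge4$, $m\ge3$ [LO, DY].
* For $m=1$ there are non-affine entire solutions exactly when $n\ge8$ [BDG]. Simon [S2] showed that they violate condition (G) below.

### New results

For $n\ge8$ put
$$\gamma_n=\frac{n-3}2-\sqrt{\Big(\frac{n-3}2\Big)^2-(n-2)}\ \in(1,2],$$
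and consider the condition
$$|df(x)|\le C\,(1+|x|+|f(x)|)^{\gamma}\quad\text{for some $C$ and some }0\le\gamma<\gamma_n.\tag{G}$$

**Theorem 1.** *Let $f$ be an entire solution with $\lambda_1\lambda_2\le\sqrt3$. If $n\ge8$, assume (G). Then $f$ is affine.*

**Theorem 2.** *Let $\Lambda<\infty$ be arbitrary, and let $f$ be an entire solution with $\lambda_1\lambda_2\le\Lambda$.*

*(a) If $n\le7$, then $f$ is affine or $|df|\le C(n,m,\Lambda)$.*

*(b) If $n\ge8$ and (G) holds, then $df$ is bounded.*

**Theorem 3.** *If a smooth map $f:B_r\subset\mathbb R^n\to\mathbb R^m$ has minimal graph and $\lambda_1\lambda_2\le\Lambda$, then*
$$|df(0)|\le C\exp\Big(\frac Cr\sup_{B_r}|f-f(0)|\Big),\qquad C=C(n,m,\Lambda).$$

By Theorem 2 and [Ba, FC], **every entire solution on $\mathbb R^3$ with bounded 2-dilation is affine**. This fails on $\mathbb R^4$ by [DY]. By Theorem 3, condition (G) may be replaced in Theorems 1 and 2 by $|f|\le C(1+|x|)$.

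The dimension $7$ is sharp by [BDG]. The exponent $\gamma_n$ cannot be improved in general, because the examples of [BDG] have exactly this growth (see [S2]).

Theorem 1 is new even for bounded slope, and it shows that $\sqrt2$ is not sharp. I do not claim that $\sqrt3$ is optimal. Conditions such as $v\le3$ allow $\lambda_1\lambda_2$ up to $2$ when the slope is small, so they neither contain Theorem 1 nor are contained in it.

The main idea is to replace $\log v$ by two other functions of the singular values. One is subharmonic when $\lambda_1\lambda_2\le\sqrt3$ (§3). The other is subharmonic wherever the slope is large, for any $\Lambda$ (§4).

### Tools

We use standard facts about stationary varifolds [S1, Wh]: monotonicity, the mean value inequality, the Michael–Simon inequality, the constancy theorem, Allard's compactness and regularity theorems, and the Almgren–Federer stratification. We also use the following two results.

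**(A) Almgren's Lipschitz approximation** (see [BDF, §2.3]). Suppose stationary integral varifolds $V_k$ converge to a plane $P$ with multiplicity $\theta$, and let $D\subset P$ be a ball. Then there are $\theta$-valued maps $D\to P^\perp$ with uniformly bounded Lipschitz constants, tending uniformly to $0$, whose graphs lie in $\operatorname{spt}V_k$ over sets $K_k\subset D$ with $|D\setminus K_k|\to0$.

**(B) Zhu's extension of Simons' estimate** [Z, Theorem 1.1]. Let $\Gamma$ be the regular part of a stationary integral $d$-varifold in $S^{d+1}$ with connected support and $\mathcal H^{d-1}$-null singular set. Suppose $\Gamma$ is orientable and its second fundamental form $h$ does not vanish identically. Then
$$\inf\Big\{\int_\Gamma|\nabla\varphi|^2-|h|^2\varphi^2:\ \varphi\in C_c^\infty(\Gamma),\ \int_\Gamma\varphi^2=1\Big\}\le-d.$$

Points of $\mathbb R^n\times\mathbb R^m$ are written $X=(x,y)$, and $\pi(X)=x$. Balls in $\mathbb R^{n+m}$ are written $\mathbf B_r$. The operators $\nabla,\Delta$ are those of the submanifold, and $D$ is the derivative on $\mathbb R^n$.

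## 2. The Laplacian of a function of the singular values

Put $t_i=\lambda_i^2$, $c_i=1/(1+t_i)$ and $s_i=1-c_i$. At a point of a minimal graph, choose orthonormal bases $a_i$ of $\mathbb R^n$ and $b_i$ of $\mathbb R^m$ with $df(a_i)=\lambda_ib_i$. Then
$$e_i=\sqrt{c_i}\,a_i+\sqrt{s_i}\,b_i,\qquad \nu_i=\sqrt{c_i}\,b_i-\sqrt{s_i}\,a_i$$
are orthonormal tangent and normal frames. Let $h_{ijk}=\langle \mathrm{II}(e_j,e_k),\nu_i\rangle$, which is symmetric in $j,k$. All indices run up to $\max(n,m)$, and undefined components are zero.

For a smooth even function $\rho$, put $\rho_i=\rho(\lambda_i)$ and
$$F_\rho=\sum_i\int_0^{\lambda_i}\frac{\tau\rho(\tau)}{1+\tau^2}\,d\tau,\qquad d_{ij}=\frac{\rho_i-\rho_j}{t_i-t_j}.$$
Difference quotients are always extended by continuity. Define the symmetric arrays
$$A_{ij}=\rho_i+d_{ij}t_j(1+t_i),\qquad B_{ij}=\lambda_i\lambda_j\big(\rho_i+d_{ij}(1+t_j)\big).\tag{1}$$
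Equivalently,
$$A_{ij}\pm B_{ij}=(1\pm\lambda_i\lambda_j)\,\frac{\lambda_i\rho_i\mp\lambda_j\rho_j}{\lambda_i\mp\lambda_j}.\tag{2}$$

**Lemma 4.** *We have $\nabla_kF_\rho=\sum_i\lambda_i\rho_ih_{iik}$ and*
$$\Delta F_\rho=Q_\rho(h):=\sum_{i,j,k}\big(A_{ij}h_{ijk}^2+B_{ij}h_{ijk}h_{jik}\big).$$

*Proof.* The tensor $S=\sum_\alpha dy^\alpha\otimes dy^\alpha$ has eigenvalues $s_i$, and $F_\rho=\operatorname{tr}G(S)$, where $2G'(s_i)=\rho_i/c_i$. Put $\sigma_i=\sqrt{s_ic_i}$. The functions $y^\alpha$ are harmonic and $\operatorname{Ric}_{jj}=-\sum_{i,k}h_{ijk}^2$. Differentiation and Bochner's formula therefore give
$$\nabla_kS_{ij}=\sigma_ih_{ijk}+\sigma_jh_{jik},\qquad(\Delta S)_{jj}=2\sum_{i,k}(c_i-s_j)h_{ijk}^2.$$
The first identity gives the gradient formula. The chain rule for trace functions gives
$$\Delta F_\rho=\sum_jG'(s_j)(\Delta S)_{jj}+\sum_{i,j,k}\frac{G'(s_i)-G'(s_j)}{s_i-s_j}(\nabla_kS_{ij})^2.$$
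Twice the difference quotient equals $(\rho_j+d_{ij}(1+t_i))/(c_ic_j)$. So the coefficient of $h_{ijk}h_{jik}$ is $B_{ij}$, and that of $h_{ijk}^2$ is
$$\frac{\rho_j(c_i-s_j)}{c_j}+\frac{s_i(\rho_j+d_{ij}(1+t_i))}{c_j}=\rho_j+d_{ij}t_i(1+t_j)=A_{ij}.\qquad\square$$

For $\rho\equiv1$ we have $F_1=\log v$, $A_{ij}=1$ and $B_{ij}=\lambda_i\lambda_j$. This is the formula of [FC, W1].

## 3. The algebraic inequality behind $\sqrt3$

In this section
$$\kappa=\frac1{\sqrt3},\qquad\rho(\lambda)=\frac{|\lambda|}{1+\kappa\lambda^2},\qquad D_i=1+\kappa t_i.\tag{3}$$
The function $\rho$ is not smooth at $0$. However, $\lambda\rho(\lambda)$ is odd and $C^1$, so (2) defines $Q_\rho$. Formula (1) holds unless $\lambda_i=\lambda_j=0$, in which case $A_{ij}=B_{ij}=0$.

**Proposition 5.** *If $\lambda_1\lambda_2\le\sqrt3$, then $Q_\rho\ge0$. Moreover, $Q_1(h)>0$ for every $h\ne0$ with $Q_\rho(h)=0$.*

*Proof.* Put $q_{ij}(x,y)=A_{ij}(x^2+y^2)+2B_{ij}xy$ and $C_j=A_{jj}+B_{jj}$. The form $Q_\rho$ is a sum of blocks in disjoint sets of variables:

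* type I: $C_jh_{jjj}^2$;
* type II, for $j\ne k$: $C_jx^2+q_{jk}(x,y)$, where $(x,y)=(h_{jjk},h_{kjj})$;
* type III, for $i<j<k$: $q_{ij}(x,y)+q_{ik}(x,z)+q_{jk}(y,z)$, where $(x,y,z)=(h_{ijk},h_{jik},h_{kij})$.

The form $Q_1$ splits in the same way. Call a block *small* if $\lambda_i\lambda_j\le1$ for all distinct indices occurring in it.

By (2), small blocks of $Q_\rho$ are nonnegative. Small blocks of $Q_1$ are positive definite. Indeed, for $Q_1$ we have $C_j>0$, and each $q_{ij}(x,y)$ is nonnegative and can vanish only if $x+y=0$.

It remains to show that every other block of $Q_\rho$ is positive definite.

Suppose $\lambda_i\ge\lambda_j$, $\lambda_i>0$ and $p=\lambda_i\lambda_j\le\sqrt3$. Direct computation gives
$$d_{ij}=\frac{1-\kappa p}{(\lambda_i+\lambda_j)D_iD_j}\ge0,\qquad\rho_j-\kappa p\rho_i=\frac{\lambda_j(1-\kappa^2p^2)}{D_iD_j}\ge0.$$
Thus
$$\rho_i\ge\rho_j\ge\kappa p\,\rho_i.\tag{4}$$
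If $p\ge1$, then $B_{ij}-p\rho_i\ge0$ and $(A_{ij}-\rho_i)-(B_{ij}-p\rho_i)=d_{ij}(p-1)(p-t_j)\ge0$. Hence
$$q_{ij}(x,y)\ge\rho_i(x^2+y^2+2pxy)\qquad(p\ge1).\tag{5}$$
If $p\le1$, then $A_{ij}\ge\rho_i$ and $\vartheta_{ij}:=B_{ij}/A_{ij}\in[0,1]$. Hence
$$q_{ij}(x,y)\ge\rho_i(x^2+y^2+2\vartheta_{ij}xy)\qquad(p\le1).\tag{6}$$
Here $\vartheta_{ij}=0$ exactly when $\lambda_j=0$.

*Type II, with $p=\lambda_j\lambda_k>1$.* Let $\rho_*=\max(\rho_j,\rho_k)$. By (2), (4) and $p\le\sqrt3$,
$$C_j=2\rho_j\frac{1+t_j}{D_j}>2\kappa p\rho_*\ge(p^2-1)\rho_*.$$
By (5), $q_{jk}\ge\rho_*[(y+px)^2-(p^2-1)x^2]$. So the block is positive definite.

*Type III.* Name the indices $1,2,3$ and call the block $T$. Put $\alpha=\lambda_1\lambda_2\in(1,\sqrt3]$ and $\beta=\lambda_1\lambda_3\le\alpha$.

*Case $\beta\le1$.* Write $\vartheta=\vartheta_{13}$ and $\vartheta'=\vartheta_{23}$. By (4)–(6) and $\kappa\alpha\le1$,
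$$\begin{aligned}T/\rho_1&\ge(x^2+y^2+2\alpha xy)+(x^2+z^2+2\vartheta xz)+\kappa\alpha(y^2+z^2+2\vartheta'yz)\\&\ge\kappa\alpha\big[2(x^2+y^2+z^2)+2\sqrt3\,xy+2\vartheta xz+2\vartheta'yz\big].\end{aligned}$$
The leading principal minors of the bracket are $2$, $1$ and
$$2(1+\sqrt3\,\vartheta\vartheta'-\vartheta^2-\vartheta'^2)\ge2\big[(1-\vartheta)(1-\vartheta')+(\sqrt3-1)\vartheta\vartheta'\big].$$
The last expression is positive, because $\vartheta$ and $\vartheta'$ are both zero or both positive.

*Case $\beta>1$.* Put $y=s+r$, $z=s-r$, $\mu=(\alpha+\beta)/2$ and $\delta=(\alpha-\beta)/2$. Then
$$q_{23}=2(A_{23}+B_{23})s^2+2(A_{23}-B_{23})r^2.$$
By (4), $1/D_2\ge\kappa\lambda_1\rho_1$. Also $1+\lambda_2\lambda_3>D_3$. So (2) gives
$$A_{23}+B_{23}=\frac{(1+\lambda_2\lambda_3)(\lambda_2+\lambda_3)}{D_2D_3}=:a\rho_1,\qquad a>2\kappa\mu.$$
Since $\lambda_2\lambda_3\le\beta$ and $0\le\rho_3\le\rho_2\le\rho_1$, formula (2) also gives $A_{23}-B_{23}\ge(1-\beta)\rho_1$. Using (5) for $q_{12}$ and $q_{13}$, we get
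$$\frac T{2\rho_1}\ge x^2+2x(\mu s+\delta r)+(1+a)s^2+(2-\beta)r^2.$$
This is positive definite, because
$$\frac{\mu^2}{1+a}+\frac{\delta^2}{2-\beta}<\frac{\mu^2}{1+2\kappa\mu}+\frac{\delta^2}{2-\beta}\le\kappa\mu+\kappa\delta=\kappa\alpha\le1.$$
Here we used $\mu\le\sqrt3$ and $\delta\le(2-\beta)/2$. $\square$

## 4. Estimates for an arbitrary bound on the 2-dilation

From now on $\lambda_1\lambda_2\le\Lambda$. In this section constants depend only on $n,m,\Lambda$.

We have $\lambda_j\le\sqrt\Lambda$ for $j\ge2$. Hence $v\le C(1+\lambda_1)$, and $v\lambda_j\le C$ for $j\ge2$. With $g=I+df^Tdf$, define vector fields on the domain of $f$ by
$$Z^\alpha=v\,g^{-1}Df^\alpha=\sum_i\frac{v\lambda_i}{1+t_i}\,b_i^\alpha\,a_i.\tag{7}$$
For any function $U$ we have $Z^\alpha\cdot DU=v\langle\nabla y^\alpha,\nabla U\rangle$. Since $y^\alpha$ is harmonic and $\sum_\alpha|\nabla y^\alpha|^2\ge s_1$,
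$$\operatorname{div}Z^\alpha=0,\qquad|Z^\alpha|\le C,\qquad v\le C+2\sum_\alpha Z^\alpha\cdot Df^\alpha.\tag{8}$$

Let $\tau_r$ denote truncation to $[-r,r]$. Test $\operatorname{div}Z^\alpha=0$ with $\varphi\,\tau_r(f^\alpha)$, where $\varphi$ cuts off between $B_r$ and $B_{2r}$. For entire graphs this gives the area bound of [DJX]:
$$\mathcal H^n(M\cap\mathbf B_r)\le Cr^n\quad\text{for every ball }\mathbf B_r.\tag{9}$$

**Lemma 6.** *There are a constant $L_0$ and a smooth function $u\ge0$ of $df$ such that $|u-\log v|\le C$ and*
$$4\Delta u\ge|\nabla u|^2+\mathbf 1_{\{\lambda_1\ge L_0\}}|h|^2.$$
*Consequently, for compactly supported $\zeta$,*
$$\int_M\zeta^2\big(|\nabla u|^2+\mathbf 1_{\{\lambda_1\ge L_0\}}|h|^2\big)\le64\int_M|\nabla\zeta|^2.\tag{10}$$

*Proof.* Let $K=2\Lambda^2+1$ and $F=\frac12\log\det(I+K\,df^Tdf)$. This is $F_\rho$ for $\rho=K(1+\lambda^2)/(1+K\lambda^2)$, and (1) becomes
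$$A_{ij}=\rho_i\rho_j/K,\qquad B_{ij}=\lambda_i\lambda_j\big(1-(\rho_i-1)(\rho_j-1)\big).$$
Let $\lambda_1\to\infty$. Then $\rho_1=1+O(1/t_1)$, while $\lambda_j\le\Lambda/\lambda_1$ and $\rho_j\to K$ for $j\ge2$. So, up to errors tending uniformly to $0$, for $i,j\ge2$,
$$A_{11}+B_{11}\ge t_1,\quad A_{1j}=1,\quad|B_{1j}|\le\Lambda,\quad A_{ij}=K,\quad B_{ij}=0.$$
Write $|h|^2=H_1+H_2+H_3$, where
$$H_1=\sum_kh_{11k}^2,\qquad H_2=\sum_{j\ge2,\,k}(h_{1jk}^2+h_{j1k}^2),\qquad H_3=\sum_{i,j\ge2,\,k}h_{ijk}^2.$$
For $j,k\ge2$, the component $h_{j1k}=h_{jk1}$ also occurs in $H_3$. The component $h_{1j1}=h_{11j}$ also occurs in $H_1$. Therefore
$$2\Lambda\sum_{j\ge2,\,k}|h_{1jk}h_{j1k}|\le\tfrac12H_2+2\Lambda^2(H_1+H_3).$$
Lemma 4 now gives
$$\Delta F\ge(t_1-2\Lambda^2)H_1+\tfrac12H_2+H_3-o(1)|h|^2,\qquad|\nabla F|^2\le2t_1H_1+o(1)|h|^2.$$
Thus $4\Delta F\ge|h|^2+|\nabla F|^2$ when $\lambda_1$ is large, and hence wherever $F\ge F_0$ for a suitable $F_0$.

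Take $u=\Psi(F)$, with $\Psi$ smooth and convex, $\Psi=0$ on $(-\infty,F_0]$, and $\Psi'=1$ on $[F_0+1,\infty)$. Since $0\le F-\log v\le\frac n2\log K$, this function has the stated properties. Multiplying by $\zeta^2$ and integrating by parts gives (10). $\square$

**Proof of Theorem 3.** We follow the integral method of [BDM, T], which Wang [W2] used for area-decreasing maps. Normalize $r=4$ and $f(0)=0$, and put $E=1+\sup|f|$.

Testing (8) with $\varphi f^\alpha$ for a cutoff $\varphi$ gives $\int_{B_3}v\,dx\le CE$. Then (10), the Cauchy–Schwarz inequality and $u\le Cv$ give
$$\int_{B_2}(u+v|\nabla u|)\,dx\le CE.$$
Now test with $\varphi\,u\,\tau_1(f^\alpha)$, where $\varphi$ cuts off between $B_1$ and $B_2$. This gives
$$\int_{B_1\cap\{|f^\alpha|<1\}}u\,Z^\alpha\cdot Df^\alpha\,dx\le C\int_{B_2}(u+v|\nabla u|)\,dx\le CE.$$
By (8), $\int_{M\cap\mathbf B_1}u\le CE$. The mean value inequality gives $u(0)\le CE$, and $|df|\le v\le Ce^u$. $\square$

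## 5. Limits of graphs

Let $\mathcal V$ be the set of nonzero varifold limits of entire minimal graphs $M_k$ with 2-dilation at most $\Lambda$. By (9), its elements are stationary integral varifolds with Euclidean area growth. The set $\mathcal V$ is closed under translations, dilations and nonzero limits.

Let $\operatorname{reg}V$ be the set of points of density one, and let $\operatorname{sing}V$ be the rest of the support. Near $\operatorname{reg}V$ the convergence $M_k\to V$ is smooth and one-sheeted. Constants may now depend on $V$, but not on $k$. We often omit the index $k$.

Since $\lambda_1\to\infty$ forces $\lambda_2\to0$, each tangent plane of $\operatorname{reg}V$, and almost every tangent plane of $V$, has one of two forms:

* the graph of a linear map with 2-dilation at most $\Lambda$;
* a *vertical* plane $H\times\ell$, with $H\subset\mathbb R^n$ a hyperplane and $\ell\subset\mathbb R^m$ a line.

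The Jacobian $w=1/v$ of $\pi$ is a continuous function of the tangent plane, and $\pi$ is injective on $M_k$. Hence
$$\int\varphi(x)\,w\,dV\le\int_{\mathbb R^n}\varphi\,dx\qquad\text{for }0\le\varphi\in C_c(\mathbb R^n).\tag{11}$$

Multiplicity one for tangent cones at infinity, and stability of vertical tangent cones, were first proved in [DJX]. We prove the versions we need directly.

**Lemma 7.** *A plane in $\mathcal V$ has multiplicity one.*

*Proof.* Let $M_k$ converge to the plane $P$ with multiplicity $\theta$. If $P$ is not vertical, (11) gives $\theta=1$. Otherwise write $x=(x_1,x')$ and $y=(y^1,y'')$, with $P=\{x_1=0,\ y''=0\}$.

Let $I=(-1,1)^n$. The supports converge locally in Hausdorff distance, so there are $\delta_k\to0$ with
$$M_k\cap\{x\in I,\ |y^1|\le2,\ |y''|\le2\}\subset\{|x_1|+|y''|<\delta_k\}.\tag{12}$$
Fix $0\le\varphi\in C_c^\infty(I)$ with $\int\varphi(0,x')\,dx'=1$. After passing to a subsequence, the flux of $\varphi Z^1$ through $\{x_1=0\}$ converges to a number $\Phi$.

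Suppose $U_k$ are Lipschitz functions on $I$, equal to fixed constants $U_\pm$ on $\{\pm x_1\ge\delta_k\}$, with $\int_{\{|x_1|<\delta_k\}}|U_k|\to0$. Integration by parts and (8) give
$$\int\varphi\,Z^1\cdot DU_k\to(U_+-U_-)\Phi.\tag{13}$$

*Step 1: $\theta=|\Phi|$.* Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Consider the map $I\to\mathbb R/\mathbb Z$ equal to $\chi(f^1)$ where $|f''|<1$, and to $0$ elsewhere. By (12) it is smooth and vanishes for $|x_1|\ge\delta_k$.

Lift it to $N:I\to\mathbb R$ with $N=0$ for $x_1\le-\delta_k$. Then $N$ equals an integer $N_+$ for $x_1\ge\delta_k$. By (9), $\int_I|DN|\le C$. So $|N_+|\le C$ and $\int_{\{|x_1|<\delta_k\}}|N|\le C\delta_k$. We may assume $N_+$ is independent of $k$.

By varifold convergence,
$$\int\varphi\,Z^1\cdot DN=\int_{M_k\cap\{|y''|<1\}}\varphi\,\chi'(y^1)|\nabla y^1|^2\to\theta.$$
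So $\theta=N_+\Phi$ by (13). After reflecting $x_1$ if necessary, $N_+\ge1$ and $\Phi>0$.

Suppose $N_+\ge2$. Let $\tilde N$ be $N$ truncated to $[\frac12,\frac32]$. Let $U=\chi(f^1)-\frac12$ on $\{\frac12<N<\frac32\}$ and $U=0$ elsewhere. Since $\chi(f^1)=\frac12$ wherever $N\in\{\frac12,\frac32\}$, the function $U$ is Lipschitz. It is bounded and vanishes for $|x_1|\ge\delta_k$.

Because $Z^1\cdot Df^1\ge0$, we have $Z^1\cdot DU\ge Z^1\cdot D\tilde N$ almost everywhere. Then (13) gives $0\ge\Phi$, a contradiction. Hence $N_+=1$.

*Step 2: $|\Phi|\le1$.* Apply (A) on a large ball, and take the least $x_1$-coordinate of the $\theta$ values. This gives uniformly Lipschitz functions $g_k(x',s)\to0$. For $(x',s)$ outside a set of measure $o(1)$, the point of $M_k$ above $(g_k(x',s),x')$ has $y^1=s$ and lies near $P$. By varifold convergence, after removing another set of measure $o(1)$, its tangent plane is $o(1)$-close to $P$.

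At such points $\lambda_1\to\infty$ and $v\lambda_1/(1+t_1)\to1$. Also $a_1\to\pm\partial_{x_1}$ and $b_1\to\pm\partial_{y^1}$. Since $v\lambda_j\le C$ for $j\ge2$, formula (7) gives $Z^1=\pm\partial_{x_1}+o(1)$ there.

By Fubini's theorem, choose $s_k$ so that this holds for all $x'$ outside a set of measure $o(1)$. The flux of $\varphi Z^1$ through $\{x_1=g_k(x',s_k)\}$ then has absolute value at most $1+o(1)$. By (8) this flux tends to $\Phi$. $\square$

**Lemma 8.** *A cone $V\in\mathcal V$ invariant under translations along an $(n-1)$-dimensional subspace $L$ is a plane.*

*Proof.* The cone is a union of distinct half-planes $L+\mathbb R_+\eta_i$, $1\le i\le q$, with unit vectors $\eta_i\perp L$. They have multiplicity one by Lemma 7, and $\sum\eta_i=0$. We must show that $q\le2$.

*Case 1: $\pi$ is injective on $L$.* Say $\pi(L)=H=\{x_1=0\}$. Fix $\varphi\in C_c^\infty(H)$ with $\int_L\varphi(x')=1$, and let $\delta>0$.

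Large compact pieces of $L+\delta\eta_i$ are smooth limits of submanifolds of $M_k$. Their projections are graphs over domains of $H$, contained in $\{|x_1|\le2\delta\}$. The flux of $\varphi(x')Z^\alpha$ through such a projection equals the flux of $\varphi\nabla y^\alpha$ through the submanifold. So the vector of these $m$ fluxes tends to $\pm\eta_i^y$, where $\eta_i^y$ is the $\mathbb R^m$-component of $\eta_i$.

By (8), the fluxes for different $i$ differ by $O(\delta)$. Letting $\delta\to0$ gives $\eta_i^y=\pm\eta_1^y$. Since $\eta_i\perp L$, the $H$-component of $\eta_i$ is a fixed linear function of $\eta_i^y$. Thus all the $\eta_i$ have $x_1$-components of the same absolute value.

If that value is zero, then $\eta_i=\pm\eta_1$. Otherwise each half-plane projects onto one side of $H$, and (11) allows only one on each side. In both cases $q\le2$.

*Case 2: $L$ contains a line $\ell\subset\{0\}\times\mathbb R^m$.* We adapt a slicing argument of Schoen and Simon [SS]. All the half-planes are vertical. So we can choose coordinates $x=(\hat x,x'')\in\mathbb R^2\times\mathbb R^{n-2}$ in which $\ell$ is the $y^1$-axis and
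$$V=(q\text{ rays in }\mathbb R^2)\times\mathbb R^{n-2}\times\ell.$$
Suppose $q\ge3$. Adjacent rays are then not opposite, since $\sum\eta_i=0$.

Choose a smooth function $G$ on the Grassmannian that takes distinct integer values at the distinct tangent planes of $V$. Choose its support so close to these planes that $|\nabla G|\le C\mathbf 1_{\{\lambda_1\ge L_0\}}|h|$ on $M_k$. Let
$$E_k=M_k\cap\{|\hat x|\le\delta,\ |x''|<1,\ |y^1|<1,\ |y''|<1\}.$$

For large $k$, almost every fibre of $(x'',y^1)$ on $E_k$ is a compact 1-manifold with exactly $q$ boundary points, one near each ray. Since $M_k$ is a graph, $\hat x$ is injective on the fibre. Its arcs therefore project to disjoint arcs in a disc, so one of them joins adjacent rays. Along that arc $G$ changes by at least $\frac12$.

The coarea formula, (9) and (10) give
$$0<c\le\int_{E_k}|\nabla G|\le C\,\mathcal H^n(E_k)^{1/2}\le C\sqrt\delta$$
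for large $k$, with $c,C$ independent of $\delta$. This fails for small $\delta$. $\square$

By stratification, $\dim\operatorname{sing}V\le n-2$ for every $V\in\mathcal V$. Cutting off near $\operatorname{sing}V$ and using the area bound, we see that each component of $\operatorname{reg}V$ is itself stationary.

**Lemma 9.** *If all tangent planes of a connected minimal submanifold $R$ are vertical, then they contain the same line $\ell\subset\mathbb R^m$, and $R$ lies in a translate of $\mathbb R^n\times\ell$.*

*Proof.* Locally $dy=e\otimes\xi$, with $e$ a unit vector in $\mathbb R^m$ and $\xi$ a unit 1-form. The components orthogonal to $e$ of $d(dy)=0$ and $\Delta y=0$ are $de\wedge\xi=0$ and $\langle de,\xi\rangle=0$. So $de=0$. $\square$

**Lemma 10.** *If the support of a cone $V\in\mathcal V$ contains a vertical plane $P=H\times\ell$ through $0$, then $V=P$.*

*Proof.* Let $H=\{x_1=0\}$. If the claim fails, $\operatorname{reg}V$ has a component $R$ disjoint from $P$. It is a stationary cone, so $x_1$ has mean zero on its link.

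Suppose $x_1\equiv0$ on $R$. Then its tangent planes are vertical. Lemma 9 and the constancy theorem give $\overline R=H\times\ell'$ with $\ell'\ne\ell$. So $H\subset\operatorname{sing}V$, contradicting the dimension bound.

Hence $x_1$ changes sign on $R$. Its zero set disconnects $R$, and so has positive $\mathcal H^{n-1}$-measure.

Let $E=\{x\in H:\{x\}\times\ell\subset\operatorname{sing}V\}$. Then $\mathcal H^{n-1}(E\times\mathbb R)=0$. Locally, some map $(x,y^\alpha)$ embeds $R$ in $\mathbb R^n\times\mathbb R$, so $\mathcal H^{n-1}(R\cap\pi^{-1}E)=0$. We can therefore find $X\in R$ and $X'\in P\cap\operatorname{reg}V$ with $\pi(X)=\pi(X')$.

Near $X'$, the graph $M_k$ contains an $(n-1)$-disc projecting to a hypersurface $x_1=g_k(x')$ over a fixed neighbourhood of $\pi(X)$ in $H$, with $g_k\to0$.

The function $x_1$ is harmonic, analytic and nonconstant on $R$, so it takes both signs arbitrarily near $X$. Thus $M_k$ contains a short path near $X$ along which $x_1-g_k(x')$ changes sign. Two distinct points of $M_k$ then have the same projection, which is impossible. $\square$

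**Corollary 11.** *For every $V\in\mathcal V$, $\dim\operatorname{sing}V\le n-3$. If $n=2$, the singular set is empty.*

*Proof.* Consider a cone in $\mathcal V$ invariant along an $(n-2)$-dimensional subspace. By Lemma 8 it is regular off that subspace. The link of its cross-section is thus a union of great circles, and the cone is a union of planes. By Lemma 10 and (11), it is a single plane. Now apply stratification. $\square$

## 6. Proof of Theorem 2

**Proposition 12.** *Suppose $M_k$ converges to a cone $V\in\mathcal V$ that is not a plane. Put $S_k(r)=\sup_{M_k\cap\mathbf B_r}v$, and suppose $S_k(1)\to\infty$. Then $n\ge8$, and there is no $\gamma\in[0,\gamma_n)$ such that*
$$S_k(r)\le2r^\gamma S_k(1)\quad\text{for all $k$ and all }r\ge1.\tag{14}$$

*Proof. Step 1: the supremum is attained on the regular part, up to a constant factor.*

We use a restricted Poincaré inequality (compare [S2, §2]). There is $\varepsilon(n)\in(0,1)$ such that every Lipschitz $U\ge0$ on $M_k$ with $\mathcal H^n(\{U>0\}\cap\mathbf B_3)<\varepsilon$ satisfies
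$$\int_{M_k\cap\mathbf B_2}U\le C\int_{M_k\cap\mathbf B_3}|\nabla U|.\tag{15}$$
To see this, for almost every $t>0$ put $a(r)=\mathcal H^n(\{U>t\}\cap\mathbf B_r)$ and $b=\mathcal H^{n-1}(\{U=t\}\cap\mathbf B_3)$. The Michael–Simon inequality gives $a^{1-1/n}\le C_n(b+a')$ almost everywhere on $(2,3)$. If $a(2)^{1-1/n}>2C_nb$, then $(a^{1/n})'\ge1/(2nC_n)$ there, which is impossible for small $\varepsilon$. So $a(2)\le2C_nb$, and integrating in $t$ gives (15).

Choose a compact smooth region in $\operatorname{reg}V$ that misses less than $\varepsilon/2$ of the mass of $V$ in $\overline{\mathbf B}_3$. Let $p_k$ maximize $u$ on the corresponding region of $M_k$.

For large $k$, the subharmonic function $U=(u-u(p_k))_+$ satisfies the hypothesis of (15). By (9), (10), (15) and the mean value inequality, $U\le C$ in $\mathbf B_1$. Hence
$$v(p_k)\ge c\,S_k(1)\to\infty.\tag{16}$$
Along a subsequence, $p_k$ converges to a point in a component $R$ of $\operatorname{reg}V$.

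*Step 2: a positive Jacobi field.* By Lemma 4 with $\rho\equiv1$, the function $w=1/v$ satisfies
$$\Delta w+(|h|^2+\mathcal E)w=0,\qquad\mathcal E=\sum_{i\ne j,\ l}\lambda_i\lambda_j(h_{ijl}h_{jil}-h_{iil}h_{jjl}).$$
Here $|\mathcal E|\le C|h||h'|$, where $h'$ consists of the components along the normals $\nu_i$ with $i\ge2$.

By Harnack's inequality and elliptic estimates, a subsequence of $w/w(p_k)$ converges locally in $C^1$ on $R$ to a function $\omega>0$. Since $w(p_k)\to0$, all tangent planes of $R$ are vertical. By Lemma 9, the cone $R$ is a hypersurface of $\mathbb R^n\times\ell$, everywhere tangent to $\ell$.

The normals $\nu_i$ with $i\ge2$ become orthogonal to $\mathbb R^n\times\ell$ in the limit. So $h'\to0$ locally, and
$$\Delta\omega+|h|^2\omega=0\quad\text{on }R.\tag{17}$$

*Step 3: $n\ge8$.* Since $R$ is stationary and tangent to $\ell$, its varifold is invariant along $\ell$. So $\overline R=\overline\Sigma\times\ell$, where $\Sigma$ is the regular part of a stationary hypercone in $\mathbb R^n$.

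By Corollary 11, $\overline R\setminus R$ has codimension at least $3$, and hence zero capacity. The manifold $R$ is orientable, being a one-sheeted smooth limit of graphs. Removing a closed set of codimension at least $3$ does not affect orientability, so $\Sigma$ is orientable too.

If $\Sigma$ were totally geodesic, $\overline R$ would be a vertical plane, contradicting Lemma 10. So $\ell\subset\operatorname{sing}V$, which forces $n\ge4$.

Let $\Gamma=\Sigma\cap S^{n-1}$, and let $\mu_0$ be the infimum in (B). The closure of $\Gamma$ is connected because $R$ is connected, so (B) gives $\mu_0\le-(n-2)$.

By (17), $R$ is stable. By the capacity statement so is $\Sigma\times\ell$, and therefore so is $\Sigma$. Separation of variables and the sharp Hardy inequality in dimension $n-1$ give $\mu_0\ge-(n-3)^2/4$. Hence $4(n-2)\le(n-3)^2$. As $n\ge4$, this means $n\ge8$.

*Step 4: decay of $\omega$.* This step follows the idea of [S2]. Suppose (14) holds. By (16),
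$$\omega(X)\ge c|X|^{-\gamma}\qquad\text{for }X\in R,\ |X|\ge1.\tag{18}$$
Fix $\beta\in(\gamma,\gamma_n)$. Then $\beta(n-3-\beta)<n-2$, and $p:=n-2-2\beta>1$. Choose $\varphi\in C_c^\infty(\Gamma)$ with
$$\int\varphi^2=1,\qquad\int|\nabla\varphi|^2-|h|^2\varphi^2<-\beta(n-3-\beta).$$

Parametrize the link of $\Sigma\times\ell$ by $(\xi\cos\vartheta,\sin\vartheta)$, with $\xi\in\Gamma$ and $|\vartheta|<\pi/2$. Put $\psi=\varphi(\xi)\cos^{-\beta}\vartheta$. Using $(p-1)\int\cos^{p-2}\vartheta=p\int\cos^p\vartheta$, we get
$$\int|\nabla\psi|^2-|h|^2\psi^2<-\beta(p-1)\int\cos^{p-2}\vartheta-\beta^2\int\cos^p\vartheta=-\beta(n-2-\beta)\int\psi^2.$$

Cutting $\psi$ off where $\cos\vartheta<\delta$ changes these integrals by $O(\delta^{p-1})$. We can then cut off near $\operatorname{sing}V$, which has zero capacity in the link. So there is a smooth domain $\Omega\Subset R\cap\partial\mathbf B_1$ on which the first Dirichlet eigenvalue of $-\Delta-|h|^2$ is less than $-\beta(n-2-\beta)$.

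Let $\psi_1>0$ be the first eigenfunction, and put $a(r)=\int_\Omega\omega(r\,\cdot)\,\psi_1$. Equation (17) and Green's formula, with $\partial_\nu\psi_1\le0$, give
$$r^2a''+(n-1)ra'+\beta(n-2-\beta)a\le0\qquad(r>0).$$
This says that $r^\beta a(r)$ is a concave function of $r^{-p}\in(0,\infty)$. Being positive, it is nondecreasing in $r^{-p}$. Thus $a(r)\le a(1)r^{-\beta}$ for $r\ge1$, contradicting (18). $\square$

**Proof of Theorem 2(a).** Suppose the claim fails. After translations, there are non-affine entire solutions $f_k$ with $f_k(0)=0$ and $|df_k(0)|\to\infty$.

By Allard's theorem, their tangent cones at infinity have density at least $1+\varepsilon_0$, with $\varepsilon_0>0$ independent of $k$. Choose one such cone for each $k$. A subsequence converges to a cone $V\in\mathcal V$ of density at least $1+\varepsilon_0$, which is not a plane by Lemma 7.

Suitable dilates $M_k$ of the graphs converge to $V$, and $S_k(1)\to\infty$. Proposition 12 gives $n\ge8$, a contradiction. $\square$

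**Proof of Theorem 2(b).** We may assume $f(0)=0$. Suppose $S(r)=\sup_{M\cap\mathbf B_r}v$ is unbounded. By (G), $r^{-\gamma}S(r)$ is bounded for $r\ge1$. Choose $r_k\ge k$ with
$$r_k^{-\gamma}S(r_k)\ge\tfrac12\sup_{r\ge k}r^{-\gamma}S(r).$$
Then $M_k=M/r_k$ satisfies (14), and $S_k(1)\to\infty$.

A subsequence converges to a cone. This cone is not a plane, since otherwise Lemma 7 and monotonicity would make $M$ a plane. This contradicts Proposition 12. $\square$

## 7. Proof of Theorem 1

By Theorem 2, $df$ is bounded. Suppose $M$ is not a plane. Then its tangent cones at infinity are singular.

Among the singular cones obtained from one of these by repeatedly taking tangent cones, choose $V=V_0\times L$ whose subspace $L$ of translation invariance has maximal dimension. Then $\operatorname{sing}V=L$. So the link $Y$ of $V_0$ is a closed smooth manifold, of dimension at least $2$ by Corollary 11. The tangent planes of $\operatorname{reg}V$ are limits of tangent planes of $M$. They are therefore graphs with bounded slope and $\lambda_1\lambda_2\le\sqrt3$.

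A function of the tangent plane is invariant under dilations and under translations along $L$. Along $Y$, its Laplacian on $V$ thus equals its Laplacian on $Y$. By Lemma 4,
$$\int_YQ_\rho(h)=0\tag{19}$$
for every smooth even $\rho$.

Apply this to $\rho_\varepsilon=\sqrt{\lambda^2+\varepsilon^2}/(1+\kappa\lambda^2)$. As $\varepsilon\to0$, $\lambda\rho_\varepsilon$ converges locally in $C^1$ to $\lambda\rho$, with $\rho$ as in (3). By (2), the coefficients of $Q_{\rho_\varepsilon}$ converge uniformly on $Y$. So (19) also holds for this $\rho$.

Proposition 5 now gives $Q_\rho(h)=0$ on $Y$. It then gives $Q_1(h)\ge0$, with equality only where $h=0$. By (19) with $\rho\equiv1$, we conclude that $h\equiv0$.

Thus $V$ is a union of non-vertical planes. By (11) it is a single plane of multiplicity one, contradicting the choice of $V$. $\square$

**Remark.** No positive $\rho$ makes $Q_\rho$ nonnegative for a 2-dilation bound above $2$ when $n,m\ge3$. At singular values $(\lambda,\lambda,0)$, the type III block takes the value $2\rho(\lambda)(2-\lambda^2)$ at $(1,-1,0)$. The optimal constant in Theorem 1 remains open.
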